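\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Equilibrium Measures for Turing Machines]
{Equilibrium Measures for Turing Machines and Generalized Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37B10, 37A25, 68Q04}

\begin{abstract}
We study one-tape Turing machines, and more generally Moore's generalized shifts, as continuous maps of a Cantor set. Assuming neither reversibility nor transitivity, we show that a H\"older potential whose pressure exceeds all its ergodic averages has finitely many ergodic equilibrium measures. Up to a period, each of them is Bernoulli, has exponential decay of correlations and satisfies the central limit theorem. In particular, every machine of positive topological entropy has finitely many ergodic measures of maximal entropy. We also show that the generating function counting computations of a given length is meromorphic in the unit disc, and that on a random tape the head almost surely has a velocity.
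\end{abstract}

\maketitle

\section{Introduction}

This paper describes the equilibrium measures of one-tape Turing machines. Recall that the topological pressure of a continuous potential $\varphi$, for a continuous map $f$ of a compact metric space, satisfies
\begin{equation}\label{var}
P(\varphi)=\sup_\mu\Big\{h_\mu(f)+\int\varphi\,d\mu\Big\},
\end{equation}
where $\mu$ ranges over invariant Borel probabilities \cite{Wa}. A measure attaining the supremum is an \emph{equilibrium measure}. For $\varphi=0$ it is a \emph{measure of maximal entropy}.

A basic question about a class of maps is whether positive entropy forces the number of ergodic measures of maximal entropy to be finite. This is so for piecewise monotone interval maps \cite{Ho} and for piecewise affine surface homeomorphisms \cite{Bu}. It is also so for $C^\infty$ surface diffeomorphisms \cite{BCS1}, where these measures mix exponentially up to a period \cite{BCS2}. See \cite{De,Gh,LOP} for some singular and non-invertible maps. For general piecewise affine surface maps the answer is negative \cite[Appendix C]{Bu}.

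A Turing machine becomes a dynamical system when the head is kept at the origin and the tape is moved \cite{Mo,Ku}. Moore \cite{Mo} placed these systems in the larger class of \emph{generalized shifts} and represented them by piecewise affine maps of the plane. The class is best known as a source of pathologies. A machine may have no periodic point \cite{BCN}, and positivity of its entropy is undecidable \cite{GOT}. The results quoted above do not cover it. A machine need not be invertible, and its expanding and contracting directions are exchanged whenever the head turns. Reversible machines embed in smooth diffeomorphisms of the disc \cite{CMPP}, but the ambient map may have larger entropy than the machine.

Oprocha \cite{Op} identified the entropy of a machine with the growth rate of the number of its computations. The work closest to ours is that of Jeandel \cite{Je}. He proved that the entropy of a one-tape machine is computable, by approximating it with finite subgraphs of a graph of crossing sequences. It is shown in \cite{BCMPS} that many of the known universal machines have positive entropy. These results concern the value of the supremum \eqref{var} at $\varphi=0$. To our knowledge, the number and the ergodic properties of the measures attaining it have not been determined.

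Our main result (Theorem~\ref{main}) answers this question for every generalized shift and every H\"older potential with $P(\varphi)>\max_\mu\int\varphi\,d\mu$. There are finitely many ergodic equilibrium measures. Up to a period they are Bernoulli, mix exponentially and satisfy the central limit theorem. Along a line of potentials, the pressure is locally the maximum of finitely many analytic functions. For $\varphi=0$ the only hypothesis is positive entropy, and the number of measures has an explicit bound (Corollary~\ref{mme}).

We obtain two further results, which hold for all machines. First, for every $\varepsilon>0$ the number of computations of length $n$ is an exponential polynomial in $n$ up to an error $O(e^{\varepsilon n})$ (Theorem~\ref{count}). Second, on a tape with independent, identically distributed symbols the head almost surely has a velocity. Almost every configuration with non-zero velocity lies in the basin of an ergodic physical measure. There may be infinitely many such measures, but their velocities accumulate only at zero (Theorem~\ref{lln}).

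The proofs rest on inducing schemes whose basic elements are cut out in space rather than in time. We attach to each cell the record of all steps that involve it, and we induce on the recurrence of a record along the tape. Records are a variant of Hennie's crossing sequences \cite{He}, and their graph is a variant of Jeandel's. A stretch of tape on which all records are long takes much time and holds few symbols, so it carries little entropy. This yields exponential tails, that is, strong positive recurrence in the sense of \cite{Sa}.

We compare free energies as Pesin and Senti do \cite[Section 4]{PS}, by normalizing the potential by its pressure and applying the formulas of Abramov and Kac. Their argument gives uniqueness among the measures that lift to one scheme. Here we show that finitely many schemes lift all equilibrium measures. The variations of the induced potential need not be bounded, because the head can visit a cell arbitrarily often. We avoid this difficulty by giving each step a random radius, a device that goes back to Lalley \cite{La} and Kalikow \cite{Ka}. The towers of Section~\ref{towers} are of the kind used by Young \cite{Yo}, and their base plays the role of the regeneration times of \cite{SZ}.

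{\bf Structure of the paper.} Section~\ref{records} introduces machines, records and loops. Section~\ref{towers} builds invariant measures from independent loops. Section~\ref{thermo} proves the tail estimate and lifts equilibrium measures. Sections~\ref{equil}, \ref{counting} and \ref{random} contain the three theorems. Section~\ref{examples} shows that their hypotheses and conclusions cannot be improved in certain directions.

\vskip.3in\noindent
{\bf Part I: Inducing Along the Tape.}

\section{Machines and Their Records}\label{records}

\subsection{Definition of machines}
All intervals are intervals of integers. Fix finite sets $Q$ and $A$ with $|A|\ge2$, an integer $\rho\ge1$, and a rule
$$
Q\times A^{[-\rho,\rho]}\to Q\times A^{[-\rho,\rho]}\times[-\rho,\rho].
$$
Let $X=Q\times A^{\Z}$ and $z=(q,x)\in X$. If the rule sends $(q,x_{[-\rho,\rho]})$ to $(q',w,d)$, let $x'$ be $x$ with $x_{[-\rho,\rho]}$ replaced by $w$, and set
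$$
f(z)=\big(q',(x'_{j+d})_{j\in\Z}\big),\qquad d(z)=d.
$$
We call $f$ a \emph{machine}. Generalized shifts are the case $|Q|=1$. A one-tape Turing machine is a machine with $\rho=1$ whose rule uses and changes only the central symbol. A halting state is a state in which the rule does nothing.

Let $\xi_r$ be the partition of $X$ according to $(q,x_{[-r,r]})$, and let $\xi_r^n=\bigvee_{k<n}f^{-k}\xi_r$. A function is \emph{H\"older} if its oscillation on elements of $\xi_r$ is $O(\theta^r)$ for some $\theta<1$. The position of the head at time $n$ is $i_n(z)=\sum_{k<n}d(f^kz)$. The \emph{velocity} of an invariant measure is $v(\mu)=\int d(z)\,d\mu(z)$. Reflecting the tape produces another machine and reverses velocities, so we mostly discuss motion to the right.

\begin{proposition}\label{ruelle}
If $\mu$ is ergodic, then $h_\mu(f)\le|v(\mu)|\log|A|$. For every invariant $\mu$ we have $h_\mu(f)=h_\mu(f,\xi_\rho)$. Every continuous potential has an ergodic equilibrium measure.
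\end{proposition}
\begin{proof}
Let $\mu$ be ergodic with $v=v(\mu)\ge0$, and let $r\ge\rho$. For large $n$, on a set of measure at least $1/2$, the head stays in $[-\varepsilon n,(v+\varepsilon)n]$ up to time $n$. This set meets at most $|Q||A|^{(v+2\varepsilon)n+2r+2}$ elements of $\xi_r^n$. The Shannon--McMillan--Breiman theorem gives the inequality.

If $v\ne0$, every cell enters the window of the head along almost every two-sided orbit. So $\xi_\rho$ generates the natural extension. If $v=0$, the entropy vanishes. The second claim follows by ergodic decomposition. Since $\xi_\rho$ is clopen, entropy is upper semicontinuous, which gives the last claim.
\end{proof}

\subsection{Runs and records}
We now keep the tape fixed and move the head. A \emph{step} consists of a position $i\in\Z$, a radius $r\ge\rho$, a state, and a word on the \emph{support} $[i-r,i+r]$. We say that the step \emph{reads} this word, and that it contains or meets whatever its support does. The rule, applied on $[i-\rho,i+\rho]$, \emph{produces} a new state, a new position and a new word on the support. A step is \emph{bare} if $r=\rho$.

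A \emph{run} is a sequence of steps, indexed by an interval of $\Z$, such that:
\begin{enumerate}
\item[(R1)] each step has the state and position produced by its predecessor;
\item[(R2)] among the steps containing a site $j$, each reads at $j$ the symbol produced there by the previous one.
\end{enumerate}
The symbol read at $j$ by the first step containing $j$ is the \emph{initial symbol} of $j$. A finite run is thus an orbit segment of $f$ with an arbitrary choice of radii.

For a run $\gamma$ and an interval $J$, let $\gamma|J$ be the ordered list of the steps that meet $J$. The \emph{record} of $\gamma$ at $j$ is $\gamma|\{j\}$, translated by $-j$. For a finite record $u$, let $|u|$ be its number of steps and $\|u\|$ the sum of the lengths $2r+1$ of their supports. Counting compositions of integers gives
\begin{equation}\label{number}
\#\{u:0<\|u\|\le N\}\le(4|Q||A|)^N .
\end{equation}

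\begin{lemma}\label{splice}
Let the runs $\gamma$ and $\gamma'$ have the same finite non-empty record at $j$.
\begin{enumerate}
\item[1.] There is a run $\gamma''$ with $\gamma''|(-\infty,j]=\gamma|(-\infty,j]$ and $\gamma''|[j,\infty)=\gamma'|[j,\infty)$.
\item[2.] For $i\le j\le k$, possibly infinite, the lists $\gamma|[i,j]$ and $\gamma|[j,k]$ determine $\gamma|[i,k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two consecutive steps both contain the position of the later one. So when the steps of the record are deleted, the run falls into \emph{gaps}, possibly empty, each lying entirely on one side of $j$.

The record determines these sides. The initial gap is on the side of the position of the first step of the record. The gap following a step is on the side of the position that this step produces. If the position in question is $j$, the gap is empty. This proves Statement 2.

For Statement 1, take the left gaps from $\gamma$ and the right gaps from $\gamma'$. Every pair of consecutive steps then occurs in $\gamma$ or in $\gamma'$, so (R1) holds. The steps containing any given site are those of $\gamma$ or those of $\gamma'$, so (R2) holds.
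\end{proof}

We say that $\gamma''$ is obtained by \emph{splicing}.

\subsection{Blocks and loops}
A finite non-empty record is \emph{forward} if its first step has a negative position and its last step produces a positive one. The proof of Lemma~\ref{splice} shows the following.
\begin{enumerate}
\item[(F1)] If the record at $j$ is forward, all steps before it lie to the left of $j$ and all steps after it lie to the right.
\item[(F2)] If a finite run starts to the left of $j$ and finally produces a position to the right of $j$, its record at $j$ is forward.
\end{enumerate}

A \emph{block} from $u$ to $u'$ is a list $a=\gamma|[i,j]$, where $i<j$ and $\gamma$ has forward records $u$ at $i$ and $u'$ at $j$. The endpoints are part of the data, and blocks are taken up to translation. By (F1) we may take $\gamma$ finite, and by (F2) the interior records are forward.

The \emph{length} of $a$ is $\ell(a)=j-i$. Its \emph{own steps} are those with position in $[i,j)$, and its \emph{time} $\tau(a)$ is their number. By Lemma~\ref{splice}, blocks with matching records can be concatenated, and $\ell$ and $\tau$ are additive. The head crosses $[i,j]$ by jumps of size at most $\rho$. Hence
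\begin{equation}\label{time}
\tau(a)\ge\lfloor\ell(a)/\rho\rfloor,
\end{equation}
and every site of $[i,j]$ is within distance $\rho$ of the position of a step of $a$.

A \emph{loop} at $u$ is a block from $u$ to $u$. Applying \eqref{time} to its powers gives $\tau\ge\ell/\rho>0$. Let $S_u$ be the countable set of loops at $u$ with no interior record equal to $u$. Every loop at $u$ is uniquely a concatenation of elements of $S_u$. These are the basic elements of our inducing scheme.

A loop is \emph{separating} if every step of its left record precedes every step of its right record. If a forward record occurs at infinitely many positive sites of one run, then two distant occurrences bound a separating loop.

A two-sided run is \emph{passing} if its records are finite and its positions tend to $\pm\infty$ as time tends to $\pm\infty$. Such a run reads every cell, so it determines a two-sided orbit of $f$.

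\section{Towers over a Record}\label{towers}

An arbitrary sequence of loops need not describe an orbit. For example, it may describe three crossings of the whole tape, one after another. Separating loops exclude this.

An invariant measure $\mu$ is \emph{Bernoulli up to a period} if $\mu=\frac1k\sum_{i<k}f^i_*\mu'$ for some $k\ge1$, where $\mu'$ is $f^k$-invariant and the natural extension of $(f^k,\mu')$ is a Bernoulli shift. It is \emph{exponentially mixing up to a period} if, moreover, for all H\"older functions $H,H'$ the correlations
$$
\int H\cdot H'\circ f^{kn}\,d\mu'-\int H\,d\mu'\int H'\,d\mu'
$$
decay exponentially in $n$. It \emph{satisfies the CLT} if for H\"older $H$ the sums $n^{-1/2}\sum_{i<n}(H\circ f^{ki}-\int H\,d\mu')$ converge in law under $\mu'$ to a centered, possibly degenerate, normal distribution.

We use three classical facts about a stationary, irreducible, aperiodic Markov chain on a countable set.
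\begin{enumerate}
\item[(M1)] It is isomorphic to a Bernoulli shift, and so are its factors \cite{Or}.
\item[(M2)] If the return time to some state has an exponential tail, its strong mixing coefficients decay exponentially \cite[Chapters 15, 16]{MT}.
\item[(M3)] In that case the central limit theorem holds for every bounded function of the path whose $L^1$ distance from the functions of the coordinates in $[-n,n]$ is summable in $n$ \cite[Theorem 18.6.3]{IL}.
\end{enumerate}

\begin{proposition}\label{tower}
Let $p$ be a probability vector on $S_u$ with $\sum p(a)\tau(a)<\infty$. Assume that some separating loop is a concatenation of elements of positive probability.
\begin{enumerate}
\item[1.] Almost every sequence $(a_n)$, for $p^{\Z}$, is the sequence of loops of a passing run, unique up to translations. The corresponding orbit is almost surely generic for an ergodic measure $\mu_p$. This measure has positive velocity and is Bernoulli up to a period.
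\item[2.] If $\sum p(a)e^{\varepsilon\tau(a)}<\infty$ for some $\varepsilon>0$, then $\mu_p$ is exponentially mixing up to a period and satisfies the CLT.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $b=b_1\cdots b_g$ be the separating loop, with $b_i\in S_u$, and let $L=\ell(b)$. Let $(n_l)_{l\in\Z}$ be the successive indices at which the word $b_1\cdots b_g$ begins in $(a_n)$, overlaps being allowed. Put $c_l=a_{n_l}\cdots a_{n_{l+1}-1}$, and let $j_l$ be the site where $c_l$ begins.

The finite concatenations of the $a_n$ are compatible lists, so together they form a linearly ordered set of steps. Let $t_l$ be the last step of the record at $j_l$. Apply (F1) in a run that realizes a long finite concatenation. Since $b$ is separating, we get:
\begin{equation}\label{sep}
\begin{gathered}
\text{a step meeting $(-\infty,j_l]$ comes no later than $t_l$;}\\
\text{a step meeting $[j_l+L,\infty)$ comes after $t_l$.}
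\end{gathered}
\end{equation}
So the steps in $(t_l,t_{l+1}]$ are supported in $(j_l,j_{l+1}+L)$. They form a finite segment of the realizing run, and this segment is determined by $c_lb$, hence by $c_l$. Every step belongs to one such segment. Thus the ordered set is a passing run. Uniqueness follows from Lemma~\ref{splice}.

By \eqref{sep}, the steps up to $t_l$ are all those with position less than $j_l$, together with a number of others that depends only on $b$. Therefore the segment $(t_l,t_{l+1}]$ has exactly $\tau(c_l)$ steps.

The $c_l$ describe the excursions of the Markov chain $(a_n,\dots,a_{n+g-1})$ from the state $(b_1,\dots,b_g)$. Given $n_0=0$, they are independent and identically distributed. By Kac's formula $\tau(c_l)$ has finite mean.

Consider the chain on pairs $(c,i)$, $1\le i\le\tau(c)$, which increases $i$ by one until $i=\tau(c)$ and then jumps to $(c',1)$ with an independent $c'$. It is irreducible and positive recurrent. Let $\Pi$ send a two-sided path to the configuration at the $i$-th step of the current segment. Then $\Pi$ intertwines the shift with $f$. Define $\mu_p$ as the image of the stationary law.

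This measure is ergodic. Its velocity is positive because $j_{l+1}>j_l$ and $\tau(c_l)$ has finite mean. Genericity follows from the ergodic theorem, since the stationary law of $(c_l)$ differs from the independent one only by a positive density. Let $k$ be the period of the chain. Applying (M1) to the chain of $k$-tuples, started in one cyclic class, proves Statement 1.

Under the assumption of Statement 2, $\tau(c_l)$ has an exponential tail. Indeed, the number of loops in $c_l$ has an exponential tail. For small $\delta$, Chernoff's bound shows that $\lceil\delta m\rceil$ consecutive loops have total time exceeding $m$ with exponentially small probability. The same argument applies to the return time to a state $(c,1)$, so (M2) holds.

Let $c_0$ be the current segment. By \eqref{sep}, all steps containing a cell within distance $N$ of the head belong to the segments $c_l$ with $|l|\le N+L$. These segments and the index $i$ therefore determine the element of $\xi_N$ containing the image under $\Pi$. Take $N=\lfloor\delta n\rfloor$ with $\delta$ small. Outside a set of exponentially small probability, these segments lie in the time interval $[-n,n]$. So for H\"older $H$, the function $H\circ\Pi$ is exponentially close in $L^1$ to a function of the coordinates in $[-n,n]$ bounded by $\sup|H|$. Now (M2) gives the decay of correlations and (M3) gives the CLT.
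\end{proof}

\section{Thermodynamics of Loops}\label{thermo}

\subsection{Potentials and weights}
Let $\varphi$ be H\"older, with oscillation $O(\theta^r)$ on elements of $\xi_r$. Write $P=P(\varphi)$ and $\beta=\max_\mu\int\varphi\,d\mu$. Throughout this section we assume
\begin{enumerate}
\item[(P)] $P>\beta$.
\end{enumerate}
This holds, for instance, if $\max\varphi-\min\varphi$ is less than the topological entropy.

Let $\varphi_r(z)$ be the value of $\varphi$ after all cells of $z$ outside $[-r,r]$ have been replaced by a fixed symbol. Put
$$
g_r=\exp(\varphi_r-D\theta^r),\qquad\omega_\rho=g_\rho,\qquad\omega_r=g_r-g_{r-1}\quad(r>\rho).
$$
Since $\varphi_r-\varphi_{r-1}=O(\theta^r)$, for large $D$ we have
\begin{equation}\label{weights}
C^{-1}\theta^r\le\omega_r\le C\theta^r,\qquad\sum_{r\ge\rho}\omega_r=e^\varphi.
\end{equation}
The function $\omega_r$ is constant on elements of $\xi_r$, so it assigns a \emph{weight} to each step of radius $r$. The weight $\omega(a)$ of a block is the product of the weights of its own steps. It is multiplicative under concatenation.

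\subsection{The tail estimate}

\begin{lemma}\label{blocks}
There are a finite set $F$ of records and $\kappa>0$ such that the following holds for all forward records $u,u'$.
\begin{enumerate}
\item[1.] For every $\varepsilon>0$, the blocks from $u$ to $u'$ with time $m$ have total weight $O(e^{(P+\varepsilon)m})$.
\item[2.] Those with no interior record in $F$ have total weight $O(e^{(P-\kappa)m})$.
\end{enumerate}
The implied constants may depend on $u$, $u'$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Place a block on $[0,\ell]$. Its \emph{boundary steps} are those containing $0$ or $\ell$, and there are at most $|u|+|u'|$ of them. The remaining, \emph{inner}, steps are supported in $(0,\ell)$. They are own steps, and their number lies between $m-O(1)$ and $m$.

The \emph{outline} of the block consists of $\ell$, the number of steps, and the places of the steps of $u$ and $u'$ in the list. By \eqref{time}, the number of outlines is at most polynomial in $m$. The \emph{skeleton} is the outline together with the inner steps, their radii being reduced to $\rho$. We make three observations.
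\begin{enumerate}
\item[(a)] The list begins with a boundary step. The predecessor in the run of an inner step meets $[0,\ell]$, so it is the previous entry of the list. Hence the inner steps form at most $|u|+|u'|$ strings. Each string is a run whose starting position and state are produced by a boundary step.
\item[(b)] The skeleton is determined by the outline and the initial symbols on $[0,\ell]$. Indeed, by (a) one can compute the entries in order.
\item[(c)] The skeleton determines the contents of $[0,\ell]$ before each entry. Indeed, every cell there is within distance $\rho$ of the position of some entry, and only such entries can change it.
\end{enumerate}

For each skeleton choose an orbit segment that realizes it, and let $z_t$ be the configuration at the inner step $t$. By (c), a block with this skeleton is determined by the radii $r_t$ of its inner steps, and these steps have weights $\omega_{r_t}(z_t)$. So the total weight of the blocks with this skeleton is at most
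\begin{equation}\label{skeleton}
C\prod_t\sum_r\omega_r(z_t)=C\exp\sum_t\varphi(z_t).
\end{equation}

Let $Z_n$ be the sum, over the elements of $\xi_\rho^n$, of the maximum of $\exp\sum_{k<n}\varphi\circ f^k$ on the element. The maximizing points form an $(n,\delta)$-separated set for a fixed $\delta>0$. Hence $Z_n=O(e^{(P+\varepsilon)n})$. By (a), a skeleton is determined by its outline and the $\xi_\rho$-names of boundedly many strings. Summing \eqref{skeleton} proves Statement 1.

For Statement 2, choose $\eta>0$ and $\lambda>0$ with
$$
2\eta\log|A|<(P-\beta)/2,\qquad e^{2\lambda}\theta<1.
$$
By \eqref{weights} there is $R\ge\rho$ such that
\begin{equation}\label{tilt}
\sum_{r\le R}\omega_r+\sum_{r>R}e^{\lambda(2r+1)}\omega_r\le e^{\lambda\eta/2}e^\varphi.
\end{equation}
Let $F$ be the set of records with at most $K=(2R+1)/\eta$ steps, all of radius at most $R$.

Consider a block with no interior record in $F$. Let $\Lambda$ be the sum of $2r+1$ over its inner steps of radius $r>R$. At most $\Lambda+O(1)$ sites lie in one of these steps or in a boundary step. Every other interior site lies in more than $K$ inner steps of radius at most $R$. Thus
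$$
\ell\le\Lambda+(2R+1)m/K+O(1)=\Lambda+\eta m+O(1).
$$

{\bf Case I:} $\Lambda\ge\eta m$. Multiply the weight by $e^{\lambda(\Lambda-\eta m)}\ge1$ and repeat the proof of Statement 1, using \eqref{tilt} in \eqref{skeleton}. These blocks contribute $O(e^{(P+\varepsilon-\lambda\eta/2)m})$.

{\bf Case II:} $\Lambda<\eta m$. Then $\ell\le2\eta m+O(1)$. By (b) there are $O(e^{\varepsilon m}|A|^{2\eta m})$ skeletons. Birkhoff sums of $\varphi$ of length $n$ are at most $(\beta+\varepsilon)n+O(1)$, uniformly on $X$. By (a) and \eqref{skeleton}, these blocks contribute $O(e^{(\beta+2\varepsilon+(P-\beta)/2)m})$.

Taking $\varepsilon$ small completes the proof.
\end{proof}

For a forward record $u$ and real $s$ set
$$
W_u(s)=\sum_{a\in S_u}\omega(a)e^{-s\tau(a)}.
$$

\begin{proposition}\label{spr}
We have $W_u(P)\le1$, and $W_u(s)<\infty$ for some $s<P$.
\end{proposition}
\begin{proof}
Assume $S_u\ne\emptyset$. For $s>P$, the series $\sum_{k\ge1}W_u(s)^k$ is a sum over all loops at $u$, and it converges by Lemma~\ref{blocks}. So $W_u(s)<1$, and $W_u(P)\le1$ by monotone convergence.

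Let $F'$ consist of $u$ and the elements of $F$ that occur in loops at $u$. Define a matrix $B(s)$, indexed by $F'$, by summing $\omega e^{-s\tau}$ over the blocks with given end records and no interior record in $F'$. Each such block is part of a loop at $u$, so it has no interior record in $F$. By Lemma~\ref{blocks}, $B(s)$ is finite and continuous for $s>P-\kappa$, and $\sum_kB(s)^k$ converges for $s>P$. Hence the irreducible matrix $B(P)$ has spectral radius at most $1$.

Let $B'(s)$ be obtained by deleting the row and column of $u$. By the Perron--Frobenius theorem, its spectral radius is less than $1$ at $s=P$, and hence for $s$ near $P$. For such $s$,
$$
W_u=B_{uu}+B_{u\,\cdot}\,(I-B')^{-1}B_{\cdot\,u}<\infty.\qedhere
$$
\end{proof}

\subsection{Lifting equilibrium measures}
Put
$$
c_\varphi=\max_X\sum_r(2r+1)^2\omega_re^{-\varphi}<\infty.
$$

\begin{theorem}\label{lift}
Let $\mu$ be an ergodic equilibrium measure with $v=v(\mu)>0$. Then there is a forward record $u$ that has a separating loop and satisfies $\|u\|\le c_\varphi/v$ and $W_u(P)=1$. Moreover, $\mu=\mu_p$ for the vector $p(a)=\omega(a)e^{-P\tau(a)}$ on $S_u$.
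\end{theorem}
\begin{proof}
Let $(z_n)_{n\in\Z}$ be distributed according to the natural extension of $\mu$. Given this orbit, choose radii $r_n$ independently, with $r_n=r$ having probability $\omega_r(z_n)e^{-\varphi(z_n)}$. The joint law $\tilde\mu$ is shift invariant. It is ergodic, being a factor of the product of an ergodic system and a Bernoulli shift. The Abramov--Rokhlin formula gives
\begin{equation}\label{rokhlin}
h(\tilde\mu)+\int\log\omega_{r_0}(z_0)\,d\tilde\mu=h_\mu(f)+\int\varphi\,d\mu=P.
\end{equation}
All terms are finite by \eqref{weights}.

Almost surely the positions satisfy $i_n=vn+o(|n|)$, and $r_n=o(|n|)$. So we have a passing run, whose records $U_j$ are forward by (F2). A step of radius $r$ adds $2r+1$ to $\|U_j\|$ at $2r+1$ sites. By the ergodic theorem,
$$
\limsup_{k\to\infty}\frac1k\sum_{j=1}^k\|U_j\|\le c_\varphi/v.
$$
Since $\|U_j\|$ is an integer, \eqref{number} provides a record $u$ with $\|u\|\le c_\varphi/v$ that occurs with positive upper density on a set of positive measure. In particular it has a separating loop.

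Mark the first step of every occurrence of $u$. A marked step determines the site of its occurrence, since $u$ specifies their relative position. By (F1), marked steps come in the order of their sites. Let $Y$ be the event that step $0$ is marked. Then $\tilde\mu(Y)>0$.

A point of $Y$ determines a sequence $(a_k)\in S_u^{\Z}$ and, by Lemma~\ref{splice}, is determined by it. The first return map to $Y$ becomes the shift, with an ergodic measure $\nu$. Abramov's formula gives $h(\nu)=h(\tilde\mu)/\tilde\mu(Y)$.

The return time to $Y$ need not equal $\tau(a_0)$, but Kac's formula survives in the following form. Let $G$ be an integrable function of $(z_0,r_0)$ that depends only on the step, and let $\overline G(a)$ be its sum over the own steps of $a$. Then
\begin{equation}\label{kac}
\int\overline G(a_0)\,d\nu=\frac1{\tilde\mu(Y)}\int G\,d\tilde\mu.
\end{equation}
To see this, assume $G\ge0$ and let $T_k$ be the $k$-th return time. The own steps of $a_0\cdots a_{k-1}$ are those whose positions lie in an interval with endpoints $O(1)$ and $i_{T_k}+O(1)$. Since $i_n=vn+o(|n|)$, for large $k$ their set of times contains $[\varepsilon T_k,(1-\varepsilon)T_k]$ and is contained in $[-\varepsilon T_k,(1+\varepsilon)T_k]$. As $T_k/k\to1/\tilde\mu(Y)$, the ergodic theorems for $\tilde\mu$ and $\nu$ give \eqref{kac}.

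Apply \eqref{kac} to $G=\log\omega_{r_0}(z_0)-P$. We find that $\log p(a_0)$ is $\nu$-integrable and, by \eqref{rokhlin},
$$
h(\nu)=-\int\log p(a_0)\,d\nu.
$$
On the other hand, $\sum p(a)\le1$ by Proposition~\ref{spr}. Writing $H_\nu(a_0)$ for the entropy of one coordinate, we get
$$
h(\nu)\le H_\nu(a_0)\le-\int\log p(a_0)\,d\nu<\infty.
$$
Both inequalities must be equalities. The second says that $a_0$ has law $p$, so $W_u(P)=1$. The first says that the coordinates are independent. Thus $\nu=p^{\Z}$. By Proposition~\ref{tower}, almost every resulting orbit is generic for both $\mu$ and $\mu_p$, so these measures coincide.
\end{proof}

\vskip.3in\noindent
{\bf Part II: Applications.}

\section{Equilibrium Measures for H\"older Potentials}\label{equil}

\begin{theorem}\label{main}
Let $f$ be a machine and $\varphi$ a H\"older potential with $P(\varphi)>\max_\mu\int\varphi\,d\mu$. Then:
\begin{enumerate}
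\item[1.] the set of ergodic equilibrium measures for $\varphi$ is finite and non-empty;
\item[2.] each of them has positive entropy, is Bernoulli and exponentially mixing up to a period, and satisfies the CLT;
\item[3.] for every H\"older $\psi$, the function $t\mapsto P(\varphi+t\psi)$ is, near $t=0$, the maximum of finitely many real analytic functions.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence follows from Proposition~\ref{ruelle}. By the same proposition, an ergodic equilibrium measure satisfies
$$
|v(\mu)|\log|A|\ge h_\mu(f)\ge P-\beta>0.
$$
Apply Theorem~\ref{lift} to $f$ or to its reflection. The measure is determined by the sign of its velocity and by a record $u$ with
\begin{equation}\label{short}
\|u\|\le\frac{c_\varphi\log|A|}{P-\beta}.
\end{equation}
There are finitely many such records, which proves Statement 1. Statement 2 follows from Propositions~\ref{spr} and \ref{tower}.

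For Statement 3, define weights $\omega_{r,t}$ for $\varphi+t\psi$, using the same $\theta$ and $D$ for all $t\in[-1,1]$. They are holomorphic in $t$, and they are $O(\theta^r)$ uniformly on the complex unit disc. By the Schwarz lemma and \eqref{weights},
$$
|\omega_{r,t}-\omega_{r,0}|\le C|t|\,\omega_{r,0}.
$$
Hence $|\omega_t(a)|\le\omega_0(a)e^{C|t|\tau(a)}$ for every loop $a$. By Proposition~\ref{spr}, the corresponding sum $W_u(t,s)$ is holomorphic near $(0,P)$.

For small real $t$, Condition (P) persists and the bound \eqref{short} is uniform. So there is a fixed finite set of records, of $f$ and of its reflection, such that $W_u(t,P(\varphi+t\psi))\le1$ for all of them, with equality for at least one. If $W_u(0,P)<1$, the inequality remains strict near $t=0$. For each remaining $u$ we have $\partial_sW_u(0,P)<0$, so the equation $W_u(t,s)=1$ has an analytic solution $s_u(t)$ with $s_u(0)=P$. Since $W_u$ decreases in $s$, we conclude that $P(\varphi+t\psi)=\max_us_u(t)$.
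\end{proof}

\begin{corollary}\label{mme}
A machine of topological entropy $h>0$ has at least one and at most
$$
2\,(4|Q||A|)^{(2\rho+1)^2\log|A|/h}
$$
ergodic measures of maximal entropy. Each is Bernoulli and exponentially mixing up to a period, and satisfies the CLT.
\end{corollary}
\begin{proof}
For $\varphi=0$ any $D>0$ is admissible in \eqref{weights}, and $c_\varphi\to(2\rho+1)^2$ as $D\to0$. Use \eqref{short} and \eqref{number}.
\end{proof}

\section{The Number of Computations}\label{counting}

Let $N(n)$ be the number of bare runs with $n$ steps, up to translation. Equivalently, it is the number of non-empty elements of $\xi_\rho^n$. For a Turing machine it is $|A|^2$ times the number of sequences of $n$ successive pairs (state, scanned symbol), which is the quantity studied in \cite{Op,Je}. The factor accounts for the two cells adjacent to the visited interval. By Proposition~\ref{ruelle}, the exponential growth rate of $N(n)$ is the topological entropy $h$.

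\begin{theorem}\label{count}
For every machine, the series $\mathcal N(y)=\sum_{n\ge1}N(n)y^n$ extends meromorphically to the unit disc. Consequently, for every $\varepsilon>0$ there are finitely many numbers $\lambda_i\in\mathbb C$ and polynomials $q_i$ such that
$$
N(n)=\sum_iq_i(n)\lambda_i^n+O(e^{\varepsilon n}).
$$
If $h>0$, there is an integer $k\ge0$ such that $N(n)/(n^ke^{hn})$ is bounded away from $0$ and $\infty$.
\end{theorem}
\begin{proof}
Fix $K\ge1$. Let $F$ be the finite set of non-empty bare records with at most $K$ steps, forward or not. The \emph{range} of a finite run is the union of its supports, and it is an interval.

Cut a finite bare run $\gamma$ at all sites whose record is in $F$. Either there is no cut, or we obtain a left piece $\gamma|(-\infty,j]$, some middle pieces $\gamma|[i,j]$ and a right piece $\gamma|[i,\infty)$. Give these pieces the weight $y^m$, where $m$ counts their steps with position in $(-\infty,j)$, $[i,j)$ and $[i,\infty)$ respectively. By Lemma~\ref{splice}, runs that have a cut correspond bijectively to sequences of pieces with matching records. Therefore
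\begin{equation}\label{transfer}
\mathcal N=\mathcal N_0+\Gamma_-\,(I+B+B^2+\cdots)\,\Gamma_+.
\end{equation}
Here $\mathcal N_0$ counts the uncut runs. The vectors $\Gamma_\pm$ and the matrix $B$, indexed by $F$, count the end pieces and the middle pieces. Every site of the range is within distance $\rho$ of the position of a step. So a long concatenation of middle pieces has $m>0$, and $B(0)$ is nilpotent.

Consider a piece, or an uncut run, of weight $y^m$. Let $J$ be its interval, with any infinite side truncated at the first site outside the range. The list has at most $m+2K$ entries, and every interior site of $J$ lies in more than $K$ of them. Hence
$$
|J|\le(2\rho+1)(m+2K)/K+2.
$$
As in (b) of Lemma~\ref{blocks}, the list is determined by the initial symbols on $J$ and by the following data: $|J|$, the number of entries, the two end records, the places of their steps, and the state and position of the first entry. These data take polynomially many values in $m$.

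So $\mathcal N_0$, $\Gamma_\pm$ and $B$ are holomorphic for $|y|<|A|^{-(2\rho+1)/K}$. Since $\det(I-B(0))=1$, formula \eqref{transfer} continues $\mathcal N$ meromorphically to this disc. Letting $K\to\infty$ proves the first claim. The expansion follows from the residue theorem on a circle of radius in $(e^{-\varepsilon},1)$.

Suppose $h>0$. We have $|\mathcal N(y)|\le\mathcal N(|y|)$ for $|y|<e^{-h}$. So $e^{-h}$ is a pole, and its order $k+1$ is maximal among the poles on its circle. Thus $N(n)/(n^ke^{hn})$ differs by $o(1)$ from a trigonometric polynomial in $n$ with positive mean. It is therefore bounded, and its averages over intervals of some fixed length are bounded below. The inequality $N(n+1)\le|A|^\rho N(n)$ turns this into a lower bound for each term.
\end{proof}

\section{Random Tapes}\label{random}

Fix a state $q$ and a positive probability vector $\pi$ on $A$, and let the tape $x$ have law $\Prob=\pi^{\Z}$. The \emph{true run} is the bare run of $(q,x)$ started at $0$, and $i_n$ are its positions. If $f$ is reversible and $\pi$ is uniform, the existence of a velocity follows from the ergodic theorem. In general $\Prob$ is not related to an invariant measure in any evident way.

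In this section all runs, records and loops are bare. In particular, $S_u$ now denotes the set of its bare elements.

\subsection{Critical records}
The \emph{word} of a loop $a$ placed on $[0,\ell]$ is formed by its initial symbols at the sites $1,\dots,\ell$. Let $\pi(a)$ be the probability of this word. It is multiplicative under concatenation.

\begin{lemma}\label{unamb}
A loop at $u$ is determined by its word. Moreover, $\sum_{a\in S_u}\pi(a)\le1$.
\end{lemma}
\begin{proof}
Let $a,a'$ be loops at $u$ with the same word. Take a finite run containing $a$ on $[0,\ell]$, and replace $a$ by $a'$ by splicing twice. The two runs start in the same way and have the same initial symbols, so one is an initial segment of the other. They have the same forward record at $\ell$, so (F1) gives $a=a'$.

Hence the loops at $u$ of any given length have total probability at most $1$. For $0<y<1$ the series $\sum_k\big(\sum_{a\in S_u}\pi(a)y^{\ell(a)}\big)^k$ therefore converges. Let $y\to1$.
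\end{proof}

A forward record $u$ is \emph{critical} if $\sum_{S_u}\pi(a)=1$ and $\sum_{S_u}\pi(a)\tau(a)<\infty$.

\begin{lemma}\label{bc}
Almost surely, for every non-critical forward record $u$ and every integer $C\ge1$, the following holds for all large $k$. No sequence $x_{i+1}x_{i+2}\cdots$ with $0\le i\le k$ begins with the word of a concatenation of $\lceil k/C\rceil$ elements of $S_u$ of total time at most $Ck$.
\end{lemma}
\begin{proof}
Let $M(\lambda)=\sum_{S_u}\pi(a)e^{-\lambda\tau(a)}$. Either $M(0)<1$, or $M(0)=1$ and the right derivative of $M$ at $0$ is $-\infty$. In both cases $e^{\lambda C^2}M(\lambda)<1$ for some $\lambda>0$. The probability that the assertion fails for $k$ is at most $(k+1)\big(e^{\lambda C^2}M(\lambda)\big)^{k/C}$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{trap}
If $u$ is critical, there is a compact set $K_u\subset A^{\mathbb N}$ of positive $\pi^{\mathbb N}$-measure with the following property. Each of its elements is the word of an infinite concatenation $a_1a_2\cdots$ of elements of $S_u$ with $\tau(a_1\cdots a_n)=O(n)$.
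\end{lemma}
\begin{proof}
Let $\mathbb Q$ be the law of independent loops with distribution $\pi(a)$. Their mean length $\bar\ell$ is finite, since $\ell\le\rho\tau$. By the law of large numbers and inner regularity, there is a compact set $\mathcal K\subset S_u^{\mathbb N}$ with $\mathbb Q(\mathcal K)>1-1/(2\bar\ell)$, each of whose elements satisfies $\tau(a_1\cdots a_n)=O(n)$. Let $K_u$ be the set of their words. It is compact.

Let $V_n$ be the event that $\ell(a_1\cdots a_k)=n$ for some $k$. Let $\pi_n$ be the total probability of the prefixes of length $n$ of elements of $K_u$. Lemma~\ref{unamb} gives $\pi_n\ge\mathbb Q(\mathcal K\cap V_n)$. The Ces\`aro averages of $\mathbb Q(V_n)$ tend to $1/\bar\ell$. By compactness, $\pi_n$ decreases to the measure of $K_u$, which is therefore at least $1/(2\bar\ell)$.
\end{proof}

\subsection{Velocities and physical measures}

\begin{theorem}\label{lln}
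For every machine, every state $q$ and every positive probability vector $\pi$, the limit
$$
v(x)=\lim_{n\to\infty}\frac{i_n(q,x)}n
$$
exists for $\Prob$-almost every $x$. Moreover, there is an at most countable family of ergodic measures, each Bernoulli up to a period, such that:
\begin{enumerate}
\item[1.] for almost every $x$ with $v(x)\ne0$, the point $(q,x)$ is generic for a member of the family;
\item[2.] each member is physical, that is, $(q,x)$ is generic for it with positive probability;
\item[3.] for every $\varepsilon>0$, only finitely many members satisfy $|v(\mu)|\ge\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ be the event that $\#\{n:i_n\le k\}=O(k)$ as $k\to\infty$. On $E$ we have $i_n\to+\infty$.

For $j\ge1$ and a forward record $u$, let $L_j(u)$ be the following event: some finite run, started at $0$ in state $q$, has record $u$ at $j$ and has initial symbols $x_k$ at all sites $k\le j$ of its range. It belongs to $\mathcal F_j=\sigma(x_k:k\le j)$.

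{\bf Step I.} \emph{Almost surely, $\limsup i_n/n>0$ implies $E$.}

Suppose the upper limit is positive. Then there are $C$ and infinitely many $k$ for which the head passes beyond $k$ at some time $n\le Ck$. The first $n$ steps form a run whose records at $1,\dots,k$ are forward, by (F2). These records have at most $(2\rho+1)Ck$ steps in total, so at least half of them have at most $2(2\rho+1)C$ steps.

Hence one record $u$ occupies a fixed positive proportion of these sites for infinitely many $k$. By Lemma~\ref{bc}, $u$ is almost surely critical. Also, $L_j(u)$ holds for infinitely many $j$.

Now let $u$ be any critical record. Suppose that $L_j(u)$ holds and that $x_{j+1}x_{j+2}\cdots\in K_u$, with loops $a_1,a_2,\dots$ as in Lemma~\ref{trap}. Splice the run given by $L_j(u)$ with a run containing $a_1\cdots a_n$. The result agrees with the true run until it first meets the site $j+\ell(a_1\cdots a_n)$. For $k\le n$, it has at most $C'+\tau(a_1\cdots a_k)$ steps with position at most $k$, where $C'$ is independent of $k$ and $n$. Letting $n\to\infty$ shows that $E$ holds. Thus
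$$
\Prob(E\mid\mathcal F_j)\ge\pi^{\mathbb N}(K_u)>0\quad\text{on }L_j(u).
$$
By L\'evy's zero-one law, the left side tends almost surely to the indicator of $E$. So $E$ holds almost surely on the event that $L_j(u)$ occurs infinitely often. This completes Step I.

{\bf Step II.} \emph{Almost surely on $E$, some record occurs in the true run with positive upper density. Every such record is critical and has a separating loop.}

On $E$ the records $U_j$ of the true run are forward for $j\ge1$, and $\sum_{j=1}^k|U_j|=O(k)$. This gives the first claim. Criticality follows from Lemma~\ref{bc}, and two distant occurrences bound a separating loop.

{\bf Step III.} \emph{Let $u$ be critical and have a separating loop. Let $\mu_u$ be the measure of Proposition~\ref{tower} for $p(a)=\pi(a)$. Almost surely on the event $G_j=\{i_n\to+\infty,\ U_j=u\}$, the point $(q,x)$ is generic for $\mu_u$.}

Let $R_j$ be the following event: some one-sided infinite run, with positions tending to $+\infty$, has record $u$ at $j$ and initial symbols $x_k$ at all $k>j$. By Lemma~\ref{splice}, the part of this run to the left of $j$ can be fixed in advance. So $R_j$ is a Borel event depending only on $(x_k)_{k>j}$, and its probability does not depend on $j$.

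Splicing shows that $G_j=L_j(u)\cap R_j$. It also shows that $G_j$ occurs with next loops $a_1,\dots,a_k\in S_u$, of total length $\ell$, exactly when three independent events occur:
$$
L_j(u),\qquad x_{j+1}\cdots x_{j+\ell}\text{ is the word of }a_1\cdots a_k,\qquad R_{j+\ell}.
$$
The probability of this is $\Prob(G_j)\pi(a_1)\cdots\pi(a_k)$. Since $u$ is critical, it follows that, given $G_j$, the subsequent loops form an infinite independent sequence with law $p$.

Complete this sequence by an independent past, and take the passing run of Proposition~\ref{tower}. After the last step of the record at $j$, it coincides with the true run, and the two tapes agree to the right of $j$. As the head tends to $+\infty$, the two orbits are asymptotic. This completes Step III.

By the three steps, almost every point with $\limsup i_n/n>0$ is generic for some $\mu_u$. Then $i_n/n\to v(\mu_u)>0$, because $d$ is continuous. Reflection deals with $\liminf i_n/n<0$. In the remaining case $i_n/n\to0$.

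Let the family consist of those measures $\mu_u$, and their analogues for the reflected machine, that are physical. Statements 1 and 2 follow. Finally, if $v(x)\ge\varepsilon$, the averages of $|U_j|$ tend to $(2\rho+1)/v(x)$. So some record with $|u|\le(2\rho+1)/\varepsilon$ has positive upper density. By Steps II and III, almost every such point is generic for one of these finitely many $\mu_u$. This proves Statement 3.
\end{proof}

\section{Examples}\label{examples}

\subsection{Zero entropy and two tapes}
The identity map is a machine for which $\varphi=0$ has uncountably many ergodic equilibrium measures. So Condition (P) cannot be removed from Theorem~\ref{main}.

The restriction to one tape is also necessary. Take a machine of positive entropy and add a second tape that is ignored and whose head never moves. The resulting map is the product of the machine with the identity of a Cantor set. It has positive entropy and uncountably many ergodic measures of maximal entropy.

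\subsection{Infinitely many physical measures}
Let $A=\{0,1\}$, $Q=\{R,L\}$ and $\rho=2$, with the following rule.
\begin{enumerate}
\item[$\circ$] In state $R$, move right by one if $x_1=1$. Otherwise write $x_1=1$ and $x_2=0$, and pass to state $L$ without moving.
\item[$\circ$] In state $L$, move left by one if $x_{-1}=1$. Otherwise write $x_0=0$, pass to state $R$, and move right by one.
\end{enumerate}
Start in state $R$ with $x_{-1}x_0\cdots x_k=01^k0$, where $k\ge1$. After $2k$ steps the same situation recurs one cell to the right. So each velocity $1/(2k)$ has positive probability, and the family in Theorem~\ref{lln} is infinite. Statement 3 of that theorem therefore cannot be strengthened to finiteness.

\end{document}
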